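\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\supp}{\operatorname{supp}}

\title{An Optimal Khintchine Decomposition for Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure on the real line, not a Dirac mass, whose support has $N$ connected components once its isolated points are removed. We prove that $\mu$ is a free convolution of at most $\max\{N,2\}$ indecomposable measures, and that this bound is attained for every $N\geq 1$, finite or infinite. We also characterize the measures that have a nontrivial infinitely divisible divisor. Each of them, and in particular the semicircle law, is a free convolution of two indecomposable measures.
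\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Khintchine writes any probability measure as the convolution of an infinitely divisible law and at most countably many indecomposable ones. Williams \cite{W} and, independently, Chistyakov and G\"otze \cite{CG} proved the analogue for the free convolution $\boxplus$. The latter authors also showed that the infinitely divisible factor can be dispensed with. Call a measure \emph{nontrivial} if it is not a Dirac mass. A nontrivial measure is \emph{decomposable} if it is the free convolution of two nontrivial measures, and \emph{indecomposable} otherwise. The strongest earlier result known to us is the following.

\begin{theorem}[\cite{CG,W}]\label{known}
Every nontrivial probability measure on $\R$ is of the form $\mu_1\boxplus\mu_2\boxplus\cdots$, with finitely or countably many indecomposable factors.
\end{theorem}

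Infinite convolutions are weak limits of their partial convolutions. We call a representation as in Theorem \ref{known} a \emph{factorization}, and the number of factors its \emph{length}. Factorizations that differ by order or by translations of the factors are identified.

Several classes of indecomposable measures are known \cite{Bel1,BW,CG,W}, but Theorem \ref{known} gives no control of the length. It leaves open whether the semicircle law has a finite factorization, and whether any measure requires an infinite one. The purpose of this paper is to find the optimal bound. Let $N(\mu)\in\{0,1,\dots,\infty\}$ be the number of connected components of the set of nonisolated points of $\supp\mu$.

\begin{theorem}\label{main}
Every nontrivial probability measure $\mu$ on $\R$ has a factorization of length at most $\max\{N(\mu),2\}$. For each $N\in\{1,2,\dots,\infty\}$ there is a compactly supported $\mu$ with $N(\mu)=N$ that has no shorter factorization.
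\end{theorem}

The bound comes from a dichotomy, which is decided by the real values of the Cauchy transform $G_\mu$.

\begin{theorem}\label{dichotomy}
Let $\mu$ be decomposable.
\begin{enumerate}
\item If $G_\mu(\R\setminus\supp\mu)$ is not dense in $\R$, then $\mu$ has a nontrivial infinitely divisible divisor, and it has continuum many factorizations of each length $k\in\{2,3,\dots,\infty\}$.
\item If $G_\mu(\R\setminus\supp\mu)$ is dense in $\R$, then $\mu$ has no such divisor, and it is not a free convolution of more than $\max\{N(\mu),2\}$ nontrivial measures.
\end{enumerate}
\end{theorem}

The first case includes all nontrivial infinitely divisible laws, and all free convolutions of an atomless measure with a nontrivial one. One might therefore expect two factors, or at least finitely many, to suffice for every measure. Both statements are false.

\begin{theorem}\label{unique}
For each $n\in\{3,4,\dots,\infty\}$ there is a compactly supported measure $\mu$ with $N(\mu)=n$ that has exactly one factorization. It consists of $n$ measures, each supported on two points.
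\end{theorem}

Two earlier ideas are used throughout. The first is to produce divisors by adding a small analytic function to the Voiculescu transform. It was introduced by Bercovici and Voiculescu \cite{BV2} for the semicircle law; see also \cite{BG}. We extend it to decomposable measures with no regularity or moment assumptions, and then push the perturbation to an extreme point. The second is the description of the atoms of a free convolution in \cite{BV3}, whose counterpart we use at all values of the reciprocal Cauchy transform.

Section 2 collects the background. Section 3 contains the perturbation theorem. Section 4 constructs factorizations of length two. Section 5 treats measures without infinitely divisible divisors and proves the upper bound. Section 6 shows that the bound is optimal, and Section 7 gives applications. The multiplicative convolutions studied in \cite{CG,W} are not treated here.

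\section{Background and Terminology}

Let $G_\mu(z)=\int(z-u)^{-1}d\mu(u)$ and $F_\mu=1/G_\mu$. An analytic map $F:\Cp\to\Cp$ is of the form $F_\mu$ if and only if $F(iy)/iy\to1$ as $y\to\infty$. In that case
\begin{equation}\label{nev}
F_\mu(z)=c+z+\int_\R\Big(\frac1{u-z}-\frac u{1+u^2}\Big)\,d\rho_\mu(u),
\end{equation}
where $c\in\R$ and $\rho_\mu$ is a positive measure that integrates $(1+u^2)^{-1}$. The measure $\rho_\mu$ is zero exactly when $\mu$ is a Dirac mass. It is a nonzero point mass exactly when $\mu$ is supported on two points. The function $F_\mu$ has a real-valued analytic continuation precisely across $\R\setminus\supp\rho_\mu$.

The Voiculescu transform $\varphi_\mu(w)=F_\mu^{-1}(w)-w$ is defined on a Stolz angle, that is, a truncated cone about the positive imaginary axis. Identities between such transforms are understood to hold on some Stolz angle. We use the following known facts.

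\begin{enumerate}
\item[(F1)] \cite{BV1} We have $\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu$, and $\boxplus$ is weakly continuous. A measure $\pi$ is infinitely divisible if and only if
\[
\varphi_\pi(w)=c-\int\Big(\frac1{u-w}-\frac u{1+u^2}\Big)d\kappa(u)
\]
with $c$ real and $\kappa$ a positive measure that integrates $(1+u^2)^{-1}$.
\item[(F2)] \cite{BV1} Suppose that the functions $\varphi_{\mu_k}$ extend to a common Stolz angle, converge there locally uniformly to $\varphi$, and are $o(|w|)$ uniformly in $k$. Then $\mu_k$ converges weakly to a probability measure with transform $\varphi$. Conversely, weak convergence implies convergence of the transforms on some Stolz angle.
\item[(F3)] \cite{V,Bi2,BB,CG} If $\mu=\mu_1\boxplus\dots\boxplus\mu_n$, there are analytic maps $\omega_j:\Cp\to\Cp$ with $\omega_j(iy)/iy\to1$ and
\[
F_\mu=F_{\mu_j}\circ\omega_j,\qquad \sum_j\omega_j(z)=z+(n-1)F_\mu(z).
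\]
In particular $\Im z\le\Im\omega_j(z)\le\Im F_\mu(z)$, and $\omega_j=F_\mu+\varphi_{\mu_j}\circ F_\mu$ on a Stolz angle.
\item[(F4)] \cite[Section 3]{W} Divisors of a compactly supported measure have compact support. The divisors of the members of a tight sequence are tight up to translation. Hence each partial convolution of a convergent infinite convolution divides the limit.
\end{enumerate}

When a decomposition is fixed, we write $F_j$ for $F_{\mu_j}$, and similarly for other objects attached to $\mu_j$. For $\mu=\mu_1\boxplus\mu_2$ put $h_j(z)=F_j(z)-z$ and
\[
T_z(\zeta)=z+h_2\big(z+h_1(\zeta)\big).
\]
As observed in \cite{BB}, $\omega_1(z)$ is a fixed point of $T_z$ for $z\in\Cp$.

\begin{lemma}\label{fixed}
Let $\mu=\mu_1\boxplus\mu_2$.
\begin{enumerate}
\item Let $z_1,z_2\in\Cp$ satisfy $F_1(z_1)=F_2(z_2)=w$. If $z=z_1+z_2-w$ lies in $\Cp$, then $z_j=\omega_j(z)$ and $w=F_\mu(z)$.
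\item If $\mu_1,\mu_2$ are nontrivial and $T_x$ is the identity for some real $x$, then both are two-point measures.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $T_z$ fixes $z_1$ and $\omega_1(z)$. It is not the identity, since $\Im T_z\ge\Im z$. The Schwarz lemma gives $z_1=\omega_1(z)$, and then $z_2=z+h_1(z_1)=\omega_2(z)$. In (2), the Schwarz--Pick lemma shows that $h_1$ and $h_2$ are automorphisms of $\Cp$, so each $\rho_j$ is a point mass.
\end{proof}

Two families of measures will recur. For $p\in\R$ and $s>0$, let $\pi_{p,s}$ be the infinitely divisible law with transform $s/(w-p)$. It has compact support, mean zero and variance $s$. It is semicircular if $p=0$ and of free Poisson type otherwise.

For $\tau\in\R$ and $s>0$, let $\beta_{\tau,s}$ be the measure with $F(z)=z-s/(z-\tau)$. Every two-point measure is a translate of one of these. Let $L_{\tau,s}=\{\tau+iy:0<y\le2\sqrt s\}$. Each $w\in\Cp\setminus L_{\tau,s}$ is uniquely of the form $\tau+\zeta-s/\zeta$ with $\zeta\in\Cp$ and $|\zeta|>\sqrt s$. The transform $\varphi$ of $\beta_{\tau,s}$ extends to this slit domain as $\varphi(w)=s/\zeta$. Since $|w-\tau|<2|\zeta|$,
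\begin{equation}\label{bern}
|\varphi(w)|<\sqrt s,\qquad 0<-\frac{\Im\varphi(w)}{\Im w}=\frac{s}{s+|\zeta|^2}<\min\Big\{\frac12,\frac{4s}{|w-\tau|^2}\Big\}.
\end{equation}

\section{Perturbation Results for Decomposable Measures}

Let $\nu$ be a probability measure. For $z\in\Cp\cup\R$ define
\[
I_\nu(z)=\int\frac{d\rho_\nu(u)}{|u-z|^2},\qquad m_\nu(z)=\frac1{1+I_\nu(z)},\qquad D_\nu=\{z:I_\nu(z)<\infty\}.
\]
We drop the subscript when no confusion can arise. Formula \eqref{nev} defines $F$ on all of $D$, with real values on $D\cap\R$. On $\Cp$ we have $m(z)=\Im z/\Im F(z)$, and on $\R\setminus\supp\rho$ we have $m=1/F'$. By Fatou's lemma, $m$ is upper semicontinuous. For $z,z'\in D$,
\begin{equation}\label{diff}
F(z)-F(z')=(z-z')\big(1+J(z,z')\big),\qquad J(z,z')=\int\frac{d\rho(u)}{(u-z)(u-z')},
\end{equation}
and $|J(z,z')|^2\le I(z)I(z')$. In particular, $F$ is continuous on any set where $I$ is bounded. Finally, for $w\in\Cp\cup\R$ let
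\[
M_\nu(w)=\sup\{m_\nu(z):z\in D_\nu,\ F_\nu(z)=w\},\qquad \sup\emptyset=0.
\]

\begin{lemma}\label{weights}
\begin{enumerate}
\item If $z\ne z'$ lie in $D$ and $F(z)=F(z')$, then $m(z)+m(z')\le1$.
\item Suppose that $\inf_k m(z_k)>0$ and $F(z_k)\to w\in\mathbb C$. Then $(z_k)$ has a cluster point $z\in D$ with $F(z)=w$ and $m(z)\ge\limsup m(z_k)$. Hence $M$ is upper semicontinuous, and the supremum defining it is attained when it is positive.
\item If $\nu$ is nontrivial, there is $c>0$ such that $1-M(w)\ge c/(1+|w|^2)$ for all $w$.
\item $M(0)=\max_x\nu(\{x\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $J(z,z')=-1$, so $I(z)I(z')\ge1$. This is equivalent to the claim.

Given $C>0$, choose $y$ with $I(iy)\le1/(4C)$. By \eqref{diff},
\begin{equation}\label{size}
|z-iy|\le2|F(z)-F(iy)|\qquad\text{whenever }I(z)\le C.
\end{equation}
Thus the sequence in (2) is bounded, and (2) follows from the continuity properties noted above.

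For (3) it suffices to consider points $z$ with $F(z)=w$ and $I(z)\le1$. Then
\[
1-m(z)\ge\frac{I(z)}2\ge\frac1{2(1+|z|^2)}\int\frac{d\rho(u)}{1+u^2},
\]
and $|z|\le C'(1+|w|)$ by \eqref{size}.

For (4), recall that $\nu(\{x\})=\lim_{y\downarrow0}iy/F(x+iy)$. If $x\in D$ and $F(x)=0$, this limit is $m(x)$ by \eqref{diff}. If the limit is positive, then $I(x+iy)$ stays bounded, so $x\in D$ and $F(x)=0$.
\end{proof}

If $\mu=\mu_1\boxplus\mu_2$, taking imaginary parts in (F3) gives
\begin{equation}\label{sum}
m_1(\omega_1(z))+m_2(\omega_2(z))=1+\frac{\Im z}{\Im F_\mu(z)}>1.
\end{equation}
Together with Lemma \ref{fixed}, this shows that
\begin{equation}\label{range}
F_\mu(\Cp)=\{w\in\Cp:M_1(w)+M_2(w)>1\}.
\end{equation}
We need the boundary version of this identity. Its proof uses the convergence of Denjoy--Wolff points, which goes back to Heins \cite{H}; compare \cite{Bel2} and \cite[Section 4]{BBH}.

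\begin{lemma}\label{boundary}
Let $\mu=\mu_1\boxplus\mu_2$ with both factors nontrivial, and let $t\in\R$. Then $t\in\overline{F_\mu(\Cp)}$ if and only if $M_1(t)+M_2(t)\ge1$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{range} and upper semicontinuity. We prove sufficiency. If both factors are two-point measures, \eqref{bern} gives $M_j>1/2$ off a vertical segment, so $F_\mu(\Cp)$ is dense in $\Cp$. Assume that this is not the case.

Since $M_j(t)<1$, both numbers $M_j(t)$ are positive. So there are real $x_j\in D_j$ with $F_j(x_j)=t$ and $I_1(x_1)I_2(x_2)\le1$. Put $x=x_1+x_2-t$, so that $x+h_1(x_1)=x_2$ and $x+h_2(x_2)=x_1$. By \eqref{diff},
\[
\frac{|h_j(\zeta)-h_j(x_j)|^2}{\Im h_j(\zeta)}\le I_j(x_j)\,\frac{|\zeta-x_j|^2}{\Im\zeta},\qquad\zeta\in\Cp.
\]
Hence $T_x$ maps each closed horodisc at $x_1$ into itself.

Let $\xi\in\Cp\cup\R\cup\{\infty\}$ be a cluster point of $\omega_1(z)$ as $z\to x$ in $\Cp$. The map $T_z$ sends each hyperbolic disc about $\omega_1(z)$ into itself, and $T_z\to T_x$ pointwise. Therefore $T_x$ sends each closed hyperbolic disc about $\xi$ into itself, or each closed horodisc at $\xi$ if $\xi$ is a boundary point. Suppose $\xi\ne x_1$. Every point of the geodesic from $\xi$ to $x_1$ is the only common point of one of these sets and a horodisc at $x_1$. So $T_x$ fixes the geodesic and is the identity, contrary to Lemma \ref{fixed}(2).

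Thus $\omega_1(z)\to x_1$, and by symmetry $\omega_2(z)\to x_2$. It follows that $F_\mu(z)\to x_1+x_2-x=t$.
\end{proof}

We come to the main result of the section. The idea is that $F_\mu$ continues past the real line along the curve $F_1(z_1)=F_2(z_2)$, and this leaves room to move the boundary.

\begin{theorem}\label{perturb}
Let $\mu=\mu_1\boxplus\mu_2$, $p\in\R$ and $R>0$. Suppose that $M_1+M_2<1$ on $B=\{w\in\Cp\cup\R:|w-p|\le R\}$. Let $g(w)=\sum_{k\ge1}c_k(w-p)^{-k}$ have real coefficients and converge for $|w-p|>R/2$. Then, for all real $\epsilon$ sufficiently close to $0$, the function $\varphi_\mu+\epsilon g$ is the Voiculescu transform of a probability measure.
\end{theorem}

\begin{proof}
Both $\mu_j$ are nontrivial, because $M\equiv1$ for a Dirac mass. Let $c$ be a constant that works for both in Lemma \ref{weights}(3). By upper semicontinuity, $M_1+M_2\le1-\delta$ on $B$ for some $\delta>0$. Since $g$ is an analytic function of $1/(w-p)$ with real coefficients, for all small $\epsilon$ we have
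\begin{equation}\label{small}
|\epsilon g(w)|\le\eta,\qquad|\Im\,\epsilon g(w)|\le\frac{\eta\,\Im w}{1+|w|^2}\qquad(w\in\Cp\setminus B),
\end{equation}
where $\eta=\frac12\min\{c,\delta,1\}$.

For pairs $(z_1,z_2)\in(\Cp)^2$ with $F_1(z_1)=F_2(z_2)\notin B$, let $w$ be the common value and put
\[
Z=z_1+z_2-w,\qquad Y=Z+\epsilon g(w).
\]
Let $\Sigma$ be the set of such pairs with $\Im Y>0$. It is an analytic curve in an open subset of $\mathbb C^2$. We show that $Y:\Sigma\to\Cp$ is proper and of degree one.

On $\Sigma$, \eqref{small} gives
\begin{equation}\label{onSigma}
m_1(z_1)+m_2(z_2)>1-\frac\eta{1+|w|^2},\qquad\text{and hence}\qquad m_j(z_j)\ge\frac{c}{2(1+|w|^2)}.
\end{equation}
Take a sequence in $\Sigma$ along which $Y$ converges in $\Cp$. Since $\Im Y\le2\Im w$, the numbers $\Im w$ are bounded away from $0$. Suppose that $w\to\infty$ along a subsequence. Then $g(w)\to0$, so $Z$ converges in $\Cp$. By Lemma \ref{fixed}, $w=F_\mu(Z)$ is then bounded, a contradiction. We may thus assume that $w\to w^*\in\Cp$. By \eqref{onSigma} and Lemma \ref{weights}(2), a subsequence of the pairs converges to some $(z_1^*,z_2^*)$ with $F_j(z_j^*)=w^*$, and $z_j^*\in\Cp$ because $w^*$ is not real. Moreover $M_1(w^*)+M_2(w^*)\ge1-\eta$, so $w^*\notin B$. The limit lies in $\Sigma$, which proves properness.

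Now let $\Im\zeta>2$. By \eqref{range}, $F_\mu$ omits $B$, so $v=\epsilon g\circ F_\mu$ is analytic on $\Cp$ and bounded by $1/2$. A point of $\Sigma$ with $Y=\zeta$ has $\Im Z>1$. By Lemma \ref{fixed}, such points correspond bijectively to the solutions of $Z=\zeta-v(Z)$. The Cauchy estimates show that the right side is a contraction of $\{\Im Z\ge1\}$. So there is exactly one such point.

Let $X\to\Sigma$ be the normalization of $\Sigma$ (see \cite{Ch}). This is a proper holomorphic map from a possibly disconnected Riemann surface, and it is one-to-one off a countable set. No component of $X$ is compact, since $\Sigma\subset\mathbb C^2$. The proper map $Y$ is therefore nonconstant on each component and maps it onto $\Cp$ as a finite branched covering. By the previous paragraph, $X$ is connected and $Y:X\to\Cp$ is biholomorphic.

Put $W=w\circ Y^{-1}:\Cp\to\Cp$. For $\Im\zeta>2$ we have $W(\zeta)=F_\mu(Z)$, where $\zeta=Z+\epsilon g(F_\mu(Z))$ and $|Z-\zeta|\le1/2$. Hence $W(iy)/iy\to1$, so $W=F_\nu$ for a probability measure $\nu$. The same relation gives $F_\nu^{-1}=F_\mu^{-1}+\epsilon g$ on a Stolz angle.
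\end{proof}

\begin{corollary}\label{poisson}
Let $\mu=\mu_1\boxplus\mu_2$ with both factors nontrivial, and let $p\in\R$. The following are equivalent:
\begin{enumerate}
\item $M_1(p)+M_2(p)<1$;
\item $p\notin\overline{F_\mu(\Cp)}$;
\item $\pi_{p,s}$ divides $\mu$ for some $s>0$.
\end{enumerate}
Moreover, $\mu$ has a nontrivial infinitely divisible divisor if and only if these conditions hold for some $p$.
\end{corollary}

\begin{proof}
Lemma \ref{boundary} shows that (1) and (2) are equivalent. If (1) holds, then $M_1+M_2<1$ near $p$, and Theorem \ref{perturb} with $g=1/(w-p)$ and $\epsilon<0$ gives (3).

Suppose that $\pi$ is a nontrivial infinitely divisible divisor of $\mu$, with measure $\kappa\neq0$ as in (F1). By analytic continuation, $z=F_\pi(z)+\varphi_\pi(F_\pi(z))$ on $\Cp$. Taking imaginary parts,
\[
F_\mu(\Cp)\subset F_\pi(\Cp)\subset\Big\{w:\int\frac{d\kappa(u)}{|u-w|^2}<1\Big\}.
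\]
For $\pi=\pi_{p,s}$ the last set is $\{|w-p|>\sqrt s\}$, so (3) implies (2). In general, repeated bisection yields an interval of some length $\ell$ with $\kappa$-measure greater than $4\ell^2$. If $p$ lies in this interval, the integral exceeds $1$ for $|w-p|\le\ell$, and (2) holds.
\end{proof}

\section{A Khintchine Decomposition with Two Factors}

The plan is to transfer a function $a/(w-p)+b/(w-p)^2$ from one divisor to the other and to make $b$ as large as possible. Corollary \ref{poisson} will show that the extremal divisors are indecomposable, provided that their $F$-transforms still stay away from $p$. We guarantee this by first surrounding $p$ with a natural boundary. Put
\[
g_r(w)=\sum_{k\ge1}\Big(\frac r{w-p}\Big)^{k!},\qquad\Delta=\{w:|w-p|\le r\}.
\]
The function $g_r$ is analytic outside $\Delta$ and cannot be continued across any point of $\partial\Delta$.

\begin{lemma}\label{shield}
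For each probability measure $\nu$ there is a countable set $E\subset\R$ with the following property. If $\epsilon\notin E$, $P$ is a polynomial, and $\alpha$ is a probability measure with
\[
\varphi_\alpha(w)=\varphi_\nu(w)+\epsilon g_r(w)+P\big(1/(w-p)\big),
\]
then $F_\alpha(\Cp)\cap\Delta=\emptyset$.
\end{lemma}

\begin{proof}
Consider pairs $(V,\psi)$ of the following kind. The set $V\subset\Cp$ is an open disc with rational center and radius that meets $\partial\Delta$. The function $\psi$ is analytic on the connected set $V\setminus\Delta$ and is obtained from $\varphi_\nu$ by analytic continuation along some path. By the Poincar\'e--Volterra theorem there are only countably many such pairs. For each pair there is at most one $\epsilon$ for which $\psi+\epsilon g_r$ extends analytically to $V$, since otherwise $g_r$ would extend. Let $E$ be the set of these values.

Suppose that $F_\alpha(\Cp)$ meets $\Delta$. Being open, it meets the interior of $\Delta$. Join a point high on the imaginary axis to a point of $F_\alpha^{-1}(\Delta)$ by a path that avoids the critical points of $F_\alpha$. Stop the path when its image first reaches $\partial\Delta$. Along the image, $F_\alpha^{-1}$ continues analytically to a disc $V$ as above that contains the endpoint. On $V\setminus\Delta$, the function
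\[
\psi(w)=F_\alpha^{-1}(w)-w-\epsilon g_r(w)-P\big(1/(w-p)\big)
\]
is a continuation of $\varphi_\nu$, and $\psi+\epsilon g_r$ extends to $V$. Hence $\epsilon\in E$.
\end{proof}

\begin{theorem}\label{two}
If $\mu$ has a nontrivial infinitely divisible divisor, then it has continuum many factorizations of length two.
\end{theorem}

\begin{proof}
The measure $\mu$ is decomposable. By Corollary \ref{poisson}, there is $p$ such that $\mu=\nu_1\boxplus\nu_2$ with both $\nu_j$ divisible by some $\pi_{p,s}$. Each $\nu_j$ is decomposable, and by the same corollary Theorem \ref{perturb} applies to both with a common radius $R$. Put $r=R/2$. Choose $\epsilon$ so small that $\varphi_{\nu_1}+\epsilon g_r$ and $\varphi_{\nu_2}-\epsilon g_r$ are Voiculescu transforms. Choose it also so that $\epsilon$ and $-\epsilon$ avoid the countable sets that Lemma \ref{shield} assigns to $\nu_1$ and $\nu_2$. Define
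\[
H_{a,b}(w)=\epsilon g_r(w)+\frac a{w-p}+\frac b{(w-p)^2}.
\]
Let $Q$ be the set of $(a,b)\in\R^2$ for which there are probability measures $\alpha_1,\alpha_2$ with
\[
\varphi_{\alpha_1}=\varphi_{\nu_1}+H_{a,b},\qquad\varphi_{\alpha_2}=\varphi_{\nu_2}-H_{a,b}.
\]
Any such measures satisfy $\mu=\alpha_1\boxplus\alpha_2$.

The set $Q$ contains $(0,0)$ and is closed by (F2). To see that it is bounded, let $\omega$ and $\tilde\omega$ be the subordination functions of the divisors $\nu_1$ and $\alpha_1$ of $\mu$. The set $F_\mu(\Cp)\subset F_{\nu_1}(\Cp)$ is disjoint from $\Delta$. So (F3) and analytic continuation give $\tilde\omega-\omega=H_{a,b}\circ F_\mu$ on $\Cp$. Both $\Im\omega$ and $\Im\tilde\omega$ lie between $0$ and $\Im F_\mu$. Hence $|\Im H_{a,b}(w)|\le\Im w$ on the open set $F_\mu(\Cp)$. On this set $\Im(w-p)^{-1}$ and $\Im(w-p)^{-2}$ are linearly independent, so $a$ and $b$ are bounded.

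Choose $(a,b)\in Q$ with $b$ maximal, and let $\alpha_1,\alpha_2$ be the corresponding measures. By Lemma \ref{shield}, $F_{\alpha_1}$ and $F_{\alpha_2}$ omit $\Delta$. In particular, neither measure is a Dirac mass. Suppose that $\alpha_1$ is decomposable. By Corollary \ref{poisson}, $\alpha_1=\lambda\boxplus\pi_{p,2s}$ for some $\lambda$ and some $s>0$. The measures
\[
\lambda\boxplus\pi_{p,s}\qquad\text{and}\qquad\alpha_2\boxplus\pi_{p,s}
\]
correspond to the point $(a-s,b)$ of $Q$. Both are decomposable and divisible by $\pi_{p,s}$. Theorem \ref{perturb} therefore applies to both, with $g=(w-p)^{-2}$. It gives $(a-s,b+b')\in Q$ for small $b'>0$, which contradicts maximality. The same argument, with $a+s$ in place of $a-s$, shows that $\alpha_2$ is indecomposable.

Finally, $g_r$ is not rational, so different values of $\epsilon$ give measures $\alpha_1$ that are not translates of one another. There are continuum many admissible values.
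\end{proof}

\begin{corollary}\label{all}
If $\mu$ has a nontrivial infinitely divisible divisor, then it has continuum many factorizations of each length $k\in\{2,3,\dots,\infty\}$.
\end{corollary}

\begin{proof}
Write $\mu=\lambda\boxplus\pi_{p,s}\boxplus\pi_{p,s}$, and factor the last term as $\gamma\boxplus\gamma'$ by Theorem \ref{two}. Then $\mu=(\lambda\boxplus\pi_{p,s}\boxplus\gamma')\boxplus\gamma$. The measure in parentheses again satisfies the hypothesis, so finite $k$ follows by induction.

For $k=\infty$, write $\mu=(\lambda\boxplus\pi_{p,s})\boxplus\pi_{p,s/2}\boxplus\pi_{p,s/4}\boxplus\cdots$ and split every term into two indecomposable measures. By (F4), the two factors of $\pi_{p,s/2^j}$ may be taken with mean zero. Their variances are then at most $s/2^j$, so they tend to $\delta_0$, and the refined convolution still converges to $\mu$. The first term can be split in continuum many ways.
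\end{proof}

\section{Measures without Infinitely Divisible Divisors}

A \emph{branch} of $\nu$ over an open interval $U$ is an analytic map $a:U\to\R\setminus\supp\rho_\nu$ with $F_\nu(a(t))=t$. It satisfies $a'=m_\nu\circ a\in(0,1]$. For example, $\beta_{\tau,s}$ has the two branches
\begin{equation}\label{bernbranch}
a^\pm(t)=\tfrac12\Big(t+\tau\pm\sqrt{(t-\tau)^2+4s}\Big)
\end{equation}
over $\R$. For two factors, the next lemma is essentially contained in \cite[Section 4]{BBH}.

\begin{lemma}\label{branch}
Let $\mu=\mu_1\boxplus\dots\boxplus\mu_n$. The branches of $\mu$ over $U$ are exactly the functions $x(t)=\sum_ja_j(t)-(n-1)t$, where $a_j$ is a branch of $\mu_j$ over $U$ and
\begin{equation}\label{budget}
\sum_j\big(1-a_j'(t)\big)<1\qquad(t\in U).
\end{equation}
Given $x$, one may take $a_j=\omega_j\circ x$. Each $\omega_j$ is meromorphic at every real pole of $F_\mu$.
\end{lemma}

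\begin{proof}
Since $\Im z\le\Im\omega_j\le\Im F_\mu$, the measure in the representation \eqref{nev} of $\omega_j$ is dominated by $\rho_\mu$. This gives the last assertion. It also shows that $\omega_j$ is real and analytic on $\R\setminus\supp\rho_\mu$, with $\omega_j'\ge1$. If $x$ is a branch of $\mu$, then $F_j=F_\mu\circ\omega_j^{-1}$ continues analytically, with real values, across $\omega_j(x(U))$. So $a_j=\omega_j\circ x$ is a branch of $\mu_j$. The formula for $x$ is (F3), and \eqref{budget} says that $x'>0$.

For the converse we may assume $n=2$, by induction. Extend $a_1,a_2$ and $x$ analytically to a neighborhood of $t\in U$. They have positive derivative at $t$, so they map nearby points $w\in\Cp$ into $\Cp$. Lemma \ref{fixed} gives $F_\mu(x(w))=w$. Thus the local inverse of $x$ continues $F_\mu$ across $x(t)$.
\end{proof}

\begin{lemma}\label{dense}
A decomposable measure $\mu$ has no nontrivial infinitely divisible divisor if and only if $F_\mu(\R\setminus\supp\rho_\mu)$ is dense in $\R$. This is equivalent to the density of $G_\mu(\R\setminus\supp\mu)$.
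\end{lemma}

\begin{proof}
Apart from $0$, the two sets are reciprocal to one another. If they are dense, then $\R\subset\overline{F_\mu(\Cp)}$, and Corollary \ref{poisson} excludes such a divisor.

Conversely, suppose that there is no such divisor, and write $\mu=\mu_1\boxplus\mu_2$ with nontrivial factors. Then $M_1+M_2\ge1$ on $\R$. Given an open interval $U_0$, we must find a branch of $\mu$ over a subinterval. If both factors are two-point measures, \eqref{bernbranch} provides branches with $a_j'>1/2$ over a subinterval, and Lemma \ref{branch} applies. Assume that this is not the case.

For $x\in D_j\cap\R$ let $k_x(u)=1/(u-x)$, an element of the separable real Hilbert space $L^2(\rho_j)$. Cover this space by countably many closed balls $\mathcal B$ of diameter $1$. Then $D_j\cap\R$ is covered by the countably many sets
\[
C=\{x\in D_j\cap[-\ell,\ell]:k_x\in\mathcal B\},\qquad\ell\in\mathbb N.
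\]
Each $C$ is compact by Fatou's lemma, and $I_j$ is bounded on it. For $x,y\in C$ we have $J_j(x,y)=\langle k_x,k_y\rangle\ge-\frac14\|k_x-k_y\|^2\ge-\frac14$. By \eqref{diff}, $F_j$ is continuous and strictly increasing on $C$.

For such sets $C_1\subset D_1$ and $C_2\subset D_2$, consider the set of $t$ for which there are $x_j\in C_j$ with $F_j(x_j)=t$ and $m_1(x_1)+m_2(x_2)\ge1$. It is closed, and these countably many sets cover $\R$. By Baire's theorem one of them contains an open interval $U\subset U_0$. The function $a_j=(F_j|_{C_j})^{-1}$ is continuous and strictly increasing on $U$. So $a_j(U)$ is an open interval on which $I_j$ is bounded. Since $\rho_j([x-\delta,x+\delta])\le I_j(x)\delta^2$, the measure $\rho_j$ vanishes on this interval. Thus $a_1$ and $a_2$ are branches with $a_1'+a_2'\ge1$.

If equality held throughout $U$, then $x=a_1(t)+a_2(t)-t$ would be constant, and $T_x$ would fix every point of $a_1(U)$. By analytic continuation $T_x$ would be the identity, contrary to Lemma \ref{fixed}(2). Hence $a_1'+a_2'>1$ on a subinterval, and Lemma \ref{branch} completes the proof.
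\end{proof}

We call the components of $\R\setminus\supp\rho_\mu$ the \emph{arcs} of $\mu$. Let $S$ be the set of nonisolated points of $\supp\mu$, and call the components of $\R\setminus S$ \emph{gaps}. The function $F_\mu$ is meromorphic on each gap, and its poles cut the gaps into the arcs. Since $F_\mu'\ge1$ on each arc, $F_\mu$ is unbounded near any endpoint of an arc that is a pole or is infinite.

The next proof lets $t$ run through $\R$ and passes from one arc to another when necessary. Each passage can account for only one factor.

\begin{theorem}\label{count}
Suppose that $\mu=\mu_1\boxplus\dots\boxplus\mu_n$ has no nontrivial infinitely divisible divisor, that all $\mu_j$ are nontrivial, and that $n\ge3$. Then $n\le N(\mu)$.
\end{theorem}

\begin{proof}
We may assume that $N=N(\mu)$ is finite.

\emph{Step 1.} Suppose that there are arcs $A_1,\dots,A_q$ and points $-\infty=t_0<\dots<t_q=\infty$ with $(t_{k-1},t_k)\subset F_\mu(A_k)$. On $(t_{k-1},t_k)$ let $x(t)$ be the branch of $\mu$ with values in $A_k$, and let $a_j=\omega_j\circ x$. Call an index $j$ \emph{right bounded} if $a_j(t)$ stays bounded as $t\to+\infty$, and \emph{left bounded} if it stays bounded as $t\to-\infty$. Let $e$ be the number of indices with at least one of these properties. We claim that there is at most one index of each kind, and that
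\begin{equation}\label{nqe}
n\le q-1+e.
\end{equation}

By \eqref{budget}, $a_i'+a_j'>1$ for $i\ne j$. So $a_i'$ and $a_j'$ cannot both be integrable at the same end of $\R$, which proves the first claim.

The same inequality and Lemma \ref{weights}(3) show that each $a_j'$ is bounded away from $0$ on bounded sets. Fix $k$ with $0<k<q$. By monotonicity and Lemma \ref{weights}(2), $a_j$ has one-sided limits $b_j^\pm\in D_j$ at $t_k$, with $F_j(b_j^\pm)=t_k$. Applying \eqref{budget} on each side gives
\[
\sum_j\big(2-m_j(b_j^-)-m_j(b_j^+)\big)\le2.
\]
Every term is positive. By Lemma \ref{weights}(1), a term with $b_j^-\neq b_j^+$ is at least $1$. Since $n\ge3$, at most one of the functions $a_j$ jumps at $t_k$.

Suppose that $a_j$ has no jumps. It extends to a continuous increasing function on $\R$, whose range $V$ is an open interval. All but finitely many points of $V$ lie outside $\supp\rho_j$, and the remaining ones lie in $D_j$. Hence $\rho_j(V)=0$. As $\mu_j$ is nontrivial, $V\ne\R$, so $j$ is left or right bounded. This proves \eqref{nqe}.

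\emph{Step 2.} No arc is mapped onto $\R$, since otherwise Step 1 with $q=1$ would give $n\le2$. Consequently a bounded gap contains at most one pole, and an unbounded gap contains none. In particular $N\ge1$, because $\rho_\mu\neq0$. There are $N-1$ bounded gaps and finitely many arcs.

By Lemma \ref{dense}, the closures of the images of the arcs cover $\R$. Choose a minimal family $A_1,\dots,A_q$ with this property, ordered by the right endpoints $t_k$ of the images. Then $q\ge2$, and Step 1 applies. By minimality, $F_\mu(A_k)$ is bounded for $1<k<q$. These $q-2$ arcs are therefore entire bounded gaps.

Suppose that $A_q$ lies in an unbounded gap. It is then the whole gap, and since its image is not $\R$, it has the form $(\xi,\infty)$. So $x(t)\to\infty$ as $t\to\infty$. Since $\omega_j'\ge1$, no index is right bounded. Thus a right bounded index forces $A_q$ to lie in a bounded gap. Likewise, a left bounded index forces $A_1$ to lie in a bounded gap. These gaps differ from the $q-2$ gaps already found.

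Finally, suppose that $A_1$ and $A_q$ lie in the same gap. They are then separated by a pole $x_0$, and $x(t)\to x_0$ as $t\to\pm\infty$. Since $\omega_j$ is meromorphic at $x_0$, the index $j$ is right bounded if and only if it is left bounded. So $e\le1$ in this case.

In every case we have found at least $q-2+e$ bounded gaps. Hence $q-2+e\le N-1$, and \eqref{nqe} gives $n\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Combine Lemma \ref{dense}, Corollary \ref{all} and Theorem \ref{count}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We may assume that $\mu$ is decomposable. If $N(\mu)=\infty$, the assertion is Theorem \ref{known}. Let $N(\mu)$ be finite. In case (1) of Theorem \ref{dichotomy}, two factors suffice. In case (2), choose a decomposition into as many nontrivial measures as possible. It has at most $\max\{N(\mu),2\}$ terms, and each of them is indecomposable.
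\end{proof}

\section{Measures with a Unique Khintchine Decomposition}

Let $\beta_k=\beta_{\tau_k,s_k}$ be a finite or countable family of two-point measures, with transforms $\varphi_k$ and slits $L_k$ as in Section 2. Assume that the $\tau_k$ are distinct and bounded, and that $\sum\sqrt{s_k}<\infty$. The slits are then disjoint and locally finite in $\Cp$, and $\Omega=\Cp\setminus\bigcup_kL_k$ is a domain. By \eqref{bern} and (F2), the convolution $\beta_A$ of the measures $\beta_k$, $k\in A$, exists for every set $A$ of indices. Its transform $\sum_{k\in A}\varphi_k$ is analytic at infinity, so its support is compact.

The next proof uses the observation that two atoms of a free convolution must share an atom of one factor \cite[Corollary 2.2]{BW}, transferred to nonreal values of $F$.

\begin{theorem}\label{divisors}
Let $\mu$ be the convolution of all the $\beta_k$, and suppose that
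\begin{equation}\label{separated}
-\sum_k\Im\varphi_k(w)\le\tfrac34\Im w\qquad(w\in\Omega).
\end{equation}
Then every divisor of $\mu$ is a translate of some $\beta_A$, and the $\beta_k$ form the only factorization of $\mu$.
\end{theorem}

\begin{proof}
Let $K(w)=w+\sum_k\varphi_k(w)$. By \eqref{separated}, $\Im K(w)\ge\frac14\Im w$ on $\Omega$. So $F_\mu\circ K$ is defined on $\Omega$, and it is the identity by analytic continuation.

Let $\mu=\alpha\boxplus\tilde\alpha$, with subordination functions $\omega$ and $\tilde\omega$. Put
\[
f(w)=\omega(K(w))-w,\qquad\tilde f(w)=\tilde\omega(K(w))-w.
\]
By (F3), these functions continue $\varphi_\alpha$ and $\varphi_{\tilde\alpha}$ to $\Omega$. They have nonpositive imaginary parts, and $f+\tilde f=\sum_k\varphi_k$.

At a point $w$ of $L_k$ other than the tip, $K$ has two distinct one-sided limits $K^\pm(w)\in\Cp$. They depend real-analytically on $w$, and $F_\mu(K^\pm(w))=w$. We claim that $\omega$ or $\tilde\omega$ takes the same value at $K^+(w)$ and $K^-(w)$. Otherwise Lemma \ref{weights}(1), applied to $\alpha$ and to $\tilde\alpha$, gives
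\[
\sum_\pm\Big(m_\alpha\big(\omega(K^\pm(w))\big)+m_{\tilde\alpha}\big(\tilde\omega(K^\pm(w))\big)\Big)\le2,
\]
which contradicts \eqref{sum}. By analyticity, one of the two alternatives holds along the whole slit. So one of $f,\tilde f$ is continuous across $L_k$, and hence analytic across it. The tip is a removable singularity, since both functions are bounded near it.

Let $A$ be the set of $k$ for which $\tilde f$ extends across $L_k$. Then
\[
v=f-\sum_{k\in A}\varphi_k=\sum_{k\notin A}\varphi_k-\tilde f
\]
extends analytically to $\Cp$. Both $\Im f$ and $\sum_{k\in A}\Im\varphi_k$ lie between $\sum_k\Im\varphi_k$ and $0$. Hence $|\Im v(w)|\le\min\{\Im w,\sum\sqrt{s_k}\}$. A bounded harmonic function on $\Cp$ with zero boundary values vanishes, so $v$ is a real constant. Thus $\alpha$ is a translate of $\beta_A$.

Applied to a family with one member, this shows that each $\beta_k$ is indecomposable. Now consider any factorization of $\mu$. By (F4), each factor divides $\mu$, and so does the convolution of any two of the factors. An indecomposable divisor is a translate of a single $\beta_k$. No $\beta_k$ occurs twice, because the jump of $2\varphi_k$ across $L_k$ differs from that of every sum $\sum_{j\in A}\varphi_j$. Every $\beta_k$ occurs, because by (F2) the imaginary parts of the transforms of the factors add up to $\sum_k\Im\varphi_k$, and each $\Im\varphi_k$ is strictly negative.
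\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
For $n=\infty$ take $\tau_k=2^{-k}$ and $s_k=2^{-3k-8}$, $k\ge1$. The discs $|w-\tau_k|<2^{-k-2}$ are disjoint. By \eqref{bern}, $-\Im\varphi_k/\Im w$ is at most $1/2$ in the $k$th disc and at most $2^{-k-2}$ outside it. This gives \eqref{separated}.

For finite $n$ take $\tau_k=4nk$ and $s_k=1/4$, $1\le k\le n$. The discs $|w-\tau_k|<2n$ are disjoint, and the bound outside the $k$th disc is $1/(4n^2)$. Again \eqref{separated} holds.

In both cases $\mu$ has a unique factorization, of length $n$. The upper bound in Theorem \ref{main} gives $N(\mu)\ge n$. It remains to show that $N(\mu)\le n$ when $n$ is finite. The support is compact and every gap contains an arc, so it suffices to show that there are at most $n+1$ arcs.

By \eqref{bernbranch}, the branches of $\beta_j$ satisfy $1-(a_j^\pm)'(t)=d(\pm(t-\tau_j))$, where
\[
d(y)=\frac12\Big(1-\frac y{\sqrt{1+y^2}}\Big).
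\]
The function $d$ is decreasing, is convex on $[0,\infty)$, and satisfies $d(y)+d(-y)=1$. By Lemma \ref{branch}, each arc arises from a choice of one sign for each $j$ such that \eqref{budget} holds on an interval. If $j$ has the sign $+$ and $i$ has the sign $-$, then $d(t-\tau_j)+d(\tau_i-t)<1$, which forces $j<i$. So the plus signs are exactly those with $j\le k$, for some $k\in\{0,\dots,n\}$, and \eqref{budget} reads
\[
\Phi_k(t):=\sum_{j\le k}d(t-\tau_j)+\sum_{j>k}d(\tau_j-t)<1.
\]
We show that $\{\Phi_k<1\}$ is an interval. By Lemma \ref{branch}, each $k$ then yields at most one arc.

For $k=0$ and $k=n$ the function $\Phi_k$ is monotone. Let $0<k<n$, and put
\[
\ell(y)=-\frac{d'(y)}{d(y)}=\frac{y+\sqrt{1+y^2}}{1+y^2}.
\]
This function is at least $1$ on $[0,1]$, is decreasing on $[1,\infty)$, and satisfies $\ell(2)<1$. Hence $\ell(y_1)<\ell(y)$ whenever $y\ge0$ and $y_1\ge y+2$. Suppose that $y=\tau_k-t\ge0$ and $\Phi_k(t)<1$. Then $\sum_{j>k}d(\tau_j-t)<d(y)$. Since $d'$ is even,
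\[
\Phi_k'(t)\le d'(y)+\ell(y)\sum_{j>k}d(\tau_j-t)<0.
\]
By symmetry, $\Phi_k'(t)>0$ whenever $t\ge\tau_{k+1}$ and $\Phi_k(t)<1$. On $[\tau_k,\tau_{k+1}]$ the function $\Phi_k$ is convex. These three facts show that $\{\Phi_k<1\}$ is an interval.
\end{proof}

This proves the optimality statement of Theorem \ref{main} for $N\ge3$. For $N=1$ and $N=2$ any decomposable measure with the right support will do. One may take the semicircle law, and the measure $\frac12(\delta_{-1}+\delta_1)\boxplus\frac12(\delta_{-2}+\delta_2)$, whose support is $[-3,-1]\cup[1,3]$.

\section{Applications}

Theorems \ref{main} and \ref{two} have the following immediate consequence.

\begin{corollary}
Every nontrivial $\boxplus$-infinitely divisible law is the free convolution of two indecomposable measures. The same holds for every decomposable measure with connected support.
\end{corollary}

The first statement strengthens the failure of the free Cram\'er and Raikov theorems \cite{BV2,BG}, as well as the result of \cite{CG} that such laws have an indecomposable divisor.

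For the semicircle law the factors can be written down. By \cite{CG2}, the function $s/w+b/w^2$ is a Voiculescu transform if and only if $27b^2\le s^3$. Let $\alpha_\pm$ be given by
\[
\varphi_{\alpha_\pm}(w)=\frac1{2w}\pm\frac1{6\sqrt6\,w^2},
\]
so that $\alpha_+\boxplus\alpha_-$ is the standard semicircle law. The identity $z=F(z)+\varphi(F(z))$ holds on $\Cp$ for both measures. If $F(z_k)\to0$, it forces $z_k\to\infty$, which is impossible because the support is compact. So $F$ omits a neighborhood of $0$. If $\alpha_\pm$ were decomposable, Corollary \ref{poisson} would allow us to decrease $s$ while keeping $b$ fixed. This is impossible, since $27b^2=s^3$. Both measures are therefore indecomposable.

Taking $p=0$ in Corollary \ref{poisson} and using Lemma \ref{weights}(4), we obtain an exact criterion for the presence of a semicircular divisor.

\begin{corollary}
Let $\mu_1$ and $\mu_2$ be nontrivial. Then $\mu_1\boxplus\mu_2$ has a nondegenerate semicircular divisor if and only if
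\[
\max_x\mu_1(\{x\})+\max_x\mu_2(\{x\})<1.
\]
In that case it has factorizations of every length $k\ge2$.
\end{corollary}

Under this condition Belinschi \cite{Bel2} studied the boundedness of the density. The corollary shows that Biane's regularity theory for convolutions with a semicircle law \cite{Bi1} applies in full to all such free convolutions.

\end{document}
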